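\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsthm,amsmath,amssymb,bm}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Pp}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\xib}{\bm\xi}
\newcommand{\wb}{\bm w}
\newcommand{\runin}[1]{\par\medskip\noindent\textit{#1}\enspace}
\DeclareMathOperator{\Beta}{Beta}
\DeclareMathOperator{\Bern}{Bern}
\DeclareMathOperator{\Pois}{Pois}

\title{\bfseries Two-stage species sampling through Riesz means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Computation with infinite discrete priors relies on representations that
involve finitely many atoms at a time. Mena, Merkatas, Nicoleris and
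Rodr\'iguez showed that each realization of a proper species sampling process
is an explicit mixture of its reweighted initial segments. We prove their
theorem, in full generality, by observing that the partial sums of the mixture
are the Riesz means of the series defining the process. One finite identity
and one monotone limit then give all its assertions, with no auxiliary joint
law, conditioning or rearrangement of a double series. The same identity gives
the converse construction and the exact remainder. We also simplify the proof
of their theorem on paired Dirichlet weights, reading its index law directly
from a colored birth process.
\end{abstract}

\section{Introduction}
A discrete random probability measure usually has infinitely many atoms, while
an algorithm can handle only finitely many. For the Dirichlet process (DP) of
\citet{Ferguson1973}, one can integrate the measure out \citep{BM1973} or
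generate its weights successively \citep{Sethuraman1994}. For more general
priors, the slice methods of \citet{Walker2007} and \citet{Kalli2011} restrict
each allocation to a random finite set without changing the model.

Proper species sampling processes (SSPs) are the natural setting for such
methods. Let $G_0$ be a diffuse probability measure on a Polish space
$\mathsf X$ with Borel sets $\mathcal B$. A proper SSP is a random measure
\[
 G=\sum_{j\geq1}w_j\delta_{\theta_j},\qquad
 w_j\geq0,\qquad \sum_{j\geq1}w_j=1\quad\text{almost surely},
\]
whose locations $\theta_j$ are i.i.d.\ from $G_0$ and independent of
$\wb=(w_j)$. A \emph{schedule} is a sequence $\xib=(\xi_j)$ with
$\xi_1>\xi_2>\cdots\downarrow0$. It may be random and may depend on $\wb$.
The main theorem of \citet[Theorem~2.1]{Mena2026} says that a draw from $G$
can be made by generating a finite index $K$ with an explicit law, and then
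choosing $j\leq K$ with probability proportional to $w_j/\xi_j$. When
$\xi_j=w_j$, this is the discrete Khintchine representation of a decreasing
mass function as a mixture of uniform laws \citep{Steutel1988}, which
underlies the mixture model of \citet{FG2010}.

We know of three earlier arguments. \citet{Mena2025} rearrange one double
series to normalize the index law and a second to recover $G$. They also
obtain the latter series by integrating the slice kernel of \citet{Kalli2011}
over the intervals $(\xi_{k+1},\xi_k]$. The shortest proof is that of
\citet{Mena2026}. It proposes a joint law for the label and the index,
normalizes it by a telescoping series, computes its marginals and a
conditional law, and then applies Tonelli's theorem to recover $G$.

Our proof instead evaluates the partial sums of the mixture. They equal
\[
 \sum_{j\geq1}\Bigl(1-\frac{\xi_n}{\xi_j}\Bigr)_+w_j\delta_{\theta_j},
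 \qquad x_+=\max(x,0),
\]
and every factor in parentheses increases to one. These are the first-order
typical means of \citet{HardyRiesz1915}, of type $(1/\xi_j)$, and the device
is classical summation by parts. The total masses of these partial sums
already appear in \citet[Supplement~A.1]{Mena2026}, where they serve to
recover a schedule from an index law. What we add is that the identity, taken
on an arbitrary set of labels, proves the whole theorem and its converse. The
earlier proof is itself short, so the saving consists of a few steps and the
objects introduced for them.

The saving is larger for the theorem on paired weights
\citep[Theorem~3.10]{Mena2026}. Its index law was derived from a gamma
process, using the Mecke identity, the Laplace functional and the reduction of
a multiple integral to a recognizable generating function. We construct the
variables in that law directly. The tools are the embedding of the DP urn in a
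birth process with immigration \citep{KM1967,Tavare1987} and the description
of a size-biased rank by a recurrence time, familiar from the move-to-front
rule \citep{Donnelly1991,FillHolst1996}. The closest argument we know is that
of \citet{PY2019}, who describe samples from unsplit DP weights by counting
Poisson points between Yule births.

Section~\ref{sec:rep} proves the representation. Section~\ref{sec:priors}
derives its converse and states the theorem on paired weights, whose proof is
in Appendix~\ref{app:paired}. No result of \citet{Mena2025,Mena2026} is used.

\section{Two-stage representation by partial sums}\label{sec:rep}
Given weights $\wb$ and a schedule $\xib$, put
\begin{equation}\label{eq:def}
 a_j=\frac{w_j}{\xi_j},\qquad s_k=\sum_{j\leq k}a_j,\qquad
 p_k=(\xi_k-\xi_{k+1})s_k .
\end{equation}
When $s_k>0$, the allocation law at level $k$ and its image on $\mathsf X$ are
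\[
 \widetilde w^{(k)}(I)=\frac1{s_k}\sum_{j\in I,\ j\leq k}a_j
 \quad(I\subseteq\N),\qquad
 G_k^\star=\frac1{s_k}\sum_{j\leq k}a_j\delta_{\theta_j}.
\]
When $s_k=0$, take $\widetilde w^{(k)}=\delta_1$ and
$G_k^\star=\delta_{\theta_1}$.

\begin{theorem}[Setwise representation; \citealp{Mena2026}]\label{thm:main}
Let $G$ be a proper SSP in any fixed enumeration, and let $\xib$ be any
schedule. Almost surely, the following hold.
\begin{enumerate}
\item[(i)] The nonnegative numbers $p_k$ sum to one.
\item[(ii)] $G(A)=\sum_{k\geq1}p_kG_k^\star(A)$ for all $A\in\mathcal B$.
\item[(iii)] If $K$ is drawn from $(p_k)$ and then $J$ from
$\widetilde w^{(K)}$, we have $\Pp(J=j\mid\wb,\xib)=w_j$ for all $j$. Thus
$\theta_J$ has the realized measure $G$ as its law.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a realization. For $I\subseteq\N$ and $n\geq1$,
\begin{equation}\label{eq:riesz}
 \sum_{k<n}p_k\widetilde w^{(k)}(I)=\sum_{j\in I}a_j(\xi_j-\xi_n)_+,
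\end{equation}
since both sides vanish at $n=1$ and both gain
$(\xi_n-\xi_{n+1})\sum_{j\in I,\,j\leq n}a_j$ when $n$ becomes $n+1$. The
$j$th term on the right increases to $a_j\xi_j=w_j$, so
\begin{equation}\label{eq:limit}
 \sum_{k\geq1}p_k\widetilde w^{(k)}(I)=\sum_{j\in I}w_j .
\end{equation}
The choices $I=\N$, $I=\{j:\theta_j\in A\}$ and $I=\{j\}$ are (i), (ii)
and~(iii).
\end{proof}

Both sums in \eqref{eq:riesz} have finitely many nonzero terms. Levels with
$s_n=0$ need no separate treatment, because both increments are then zero. The
passage to \eqref{eq:limit} is monotone convergence for series. Explicitly,
the right side of \eqref{eq:riesz} never exceeds $\sum_{j\in I}w_j$, and its
limit is at least $\sum_{j\in F}w_j$ for every finite $F\subseteq I$. Since
the argument is pathwise, it allows any dependence between $\xib$ and $\wb$,
as well as repeated locations.

This limit is the only analytic step, and some such step is unavoidable. For
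$I=\N$, \eqref{eq:riesz} reads $\sum_{k<n}p_k=\sum_{j\leq n}w_j-\xi_ns_n$.
Assertion (i) alone is therefore equivalent to
$\xi_n\sum_{j\leq n}w_j/\xi_j\to0$, which is Kronecker's lemma for a
nonnegative series.

The proof also identifies the error made by omitting the levels $k\geq n$.
Subtracting \eqref{eq:riesz} from \eqref{eq:limit} gives the positive measure
\[
 G-\sum_{k<n}p_kG_k^\star
 =\sum_{j\geq1}w_j\min\Bigl(1,\frac{\xi_n}{\xi_j}\Bigr)\delta_{\theta_j}.
\]

\begin{example}[Harmonic schedule]
For $\xi_j=1/j$,
\[
 \sum_{k<n}p_kG_k^\star=\sum_{j<n}\Bigl(1-\frac jn\Bigr)w_j\delta_{\theta_j}
 =\frac1n\sum_{m=0}^{n-1}\sum_{j\leq m}w_j\delta_{\theta_j}.
\]
Here Theorem~\ref{thm:main} says that the Ces\`aro means of the series for $G$
converge to~$G$.
\end{example}

\section{SSP priors with an explicit index law}\label{sec:priors}
An index law can be prescribed conditionally on the weights or only on
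average. We treat the general conditional construction first, and then the
paired prior, for which the marginal law is explicit.

\subsection{Reversing the representation}
The derivation of \eqref{eq:limit} did not use $\sum_jw_j=1$. It holds in
$[0,\infty]$ for any nonnegative weights, so it transfers normalization in
either direction. This gives Theorem~3.1 of \citet{Mena2026} with no further
interchange of sums.

\begin{corollary}[Construction from an index law]\label{cor:inverse}
Let $(\pi_k)$ be a positive probability mass function on $\N$, and let $(a_j)$
be positive numbers with partial sums $s_k$. Set
$\xi_j=\sum_{k\geq j}\pi_k/s_k$ and $w_j=a_j\xi_j$. Then $\xib$ is a schedule,
the $w_j$ are positive and sum to one, and Theorem~\ref{thm:main} holds for
any atom sequence with $p_k=\pi_k$. Every representation with positive weights
arises in this way.
\end{corollary}

\begin{proof}
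As $s_k\geq a_1$, the $\xi_j$ are the tails of a convergent positive series.
They form a schedule with $(\xi_k-\xi_{k+1})s_k=\pi_k$, and \eqref{eq:limit}
at $I=\N$ gives $\sum_jw_j=1$. Conversely, for positive weights
\eqref{eq:def} gives $\sum_{k\geq j}p_k/s_k=\xi_j$.
\end{proof}

In particular, random $(\pi_k)$ and $(a_j)$, with independent $G_0$ atoms,
define a proper SSP.

\subsection{The prior with paired weights}
Fix $\alpha>0$, and let $P_m=V_m\prod_{\ell<m}(1-V_\ell)$ be the DP weights,
with $V_m$ i.i.d.\ $\Beta(1,\alpha)$. The paired prior is
\[
 G_\alpha^{(2)}=\sum_{m\geq1}\frac{P_m}{2}
   \bigl(\delta_{Y_{m,1}}+\delta_{Y_{m,2}}\bigr),
\]
where the locations are i.i.d.\ from $G_0$ and independent of $(P_m)$. We call
$m$ a \emph{pair} and $(m,1),(m,2)$ its two \emph{species}.

\citet{Mena2026} generate ordered weights by the following recursion. Its
state consists of an unopened mass $U$, initially one, and a list $\mathcal H$
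of waiting weights, initially empty. At step $j$, let
$r=U+\sum_{b\in\mathcal H}b$. Each entry $b$ of the list is chosen with
probability $b/r$, in which case it is deleted and $w_j=b$. With the remaining
probability $U/r$, a fresh $V\sim\Beta(1,\alpha)$ is drawn, $w_j=UV/2$, a copy
of $w_j$ joins the list, and $U$ becomes $U(1-V)$. Let $\Pi$ be the law of the
output $\wb$.

For the index, fix $q\in(0,1)$ and $\xi_j=q^{j-1}$. Let $X$ be uniform on
$(0,1)$ and, given $X=x$, let
\begin{equation}\label{eq:experiment}
 \begin{gathered}
 B\sim\Bern\bigl(1-(2-x)^{-2}\bigr),\\
 N_1\sim\Pois\bigl(2\alpha\log(2-x)\bigr),\qquad
 N_2\sim\Pois\bigl(-\alpha\log\{x(2-x)\}\bigr)
 \end{gathered}
\end{equation}
be independent. Take a further independent variable $S_0$ with
$\Pp(S_0=s)=(1-q)q^s$, $s\geq0$, and define
\[
 D=1+B+N_1+2N_2,\qquad K=D+S_0,\qquad \pi_k=\Pp(K=k).
\]

A size-biased permutation lists weights by sampling them without replacement,
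proportionally to their size. Equivalently, it lists them in order of first
appearance in an i.i.d.\ sample. A weight sequence is \emph{ISBP} if this
operation preserves its law.

\begin{theorem}[Paired weights; \citealp{Mena2026}]\label{thm:paired}
Let $\wb\sim\Pi$.
\begin{enumerate}
\item[(i)] The sequence $\wb$ is ISBP. With independent $G_0$ atoms, it
defines a proper SSP distributed as $G_\alpha^{(2)}$.
\item[(ii)] This prior has full weak support on the probability measures on
$\operatorname{supp}(G_0)$. It is not a normalized homogeneous drift-free
completely random measure (CRM) with deterministic L\'evy intensity and
diffuse independent locations.
\item[(iii)] $\E(w_j)=\Pp(D=j)$ for every $j$. The index of
Theorem~\ref{thm:main} has marginal law $(\pi_k)$, and the law of the weights
given that it equals $k$ is
\[
 \Pi_k(\dd\wb)=\frac{1-q}{\pi_k}\sum_{j\leq k}w_jq^{k-j}\,\Pi(\dd\wb).
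\]
\item[(iv)] All positive moments of $K$ are finite, $\E(D)=2\alpha+3/2$, and
$\E(K)=2\alpha+3/2+q/(1-q)$.
\end{enumerate}
\end{theorem}

The proof in Appendix~\ref{app:paired} gives each variable in
\eqref{eq:experiment} a meaning. Sample in continuous time until the first
species recurs. Then $X$ is the survival function of the recurrence time,
evaluated at that time, and $B$ records whether the partner of the first
species has appeared. The counts $N_1$ and $N_2$ are the numbers of other
pairs in which one and two species have appeared.

\section{Discussion}
The two-stage representation expresses the regularity of a summation method.
The schedule selects the method, the weighted finite measures $p_kG_k^\star$
are the increments of its means, and the index probabilities are the masses of
those increments. This explains why the law of the weights plays no role, and
why one identity serves both to represent a prior and to construct one.

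The law of the weights matters only when the index probabilities are averaged.
For the paired prior, continuous time makes the pairs evolve independently,
and the average reduces to a geometric series for a single pair.

\appendix
\section{Proofs for the paired prior}\label{app:paired}
We use three classical facts.
\begin{enumerate}
\item[(F1)] In a conditionally i.i.d.\ sample from $(P_m)$, given the ties
among the first $n$ draws, the next draw repeats a specified value seen $i$
times with probability $i/(\alpha+n)$. It is new with probability
$\alpha/(\alpha+n)$ \citep{BM1973,Sethuraman1994}.
\item[(F2)] The unsplit sequence $(P_m)$ is ISBP \citep{Pitman1996}.
\item[(F3)] In a Yule family, started by one founder and with each member
giving birth at rate one, the size at age $t$ equals $i\geq1$ with probability
$e^{-t}(1-e^{-t})^{i-1}$ \citep[Section~XVII.3]{Feller1968}.
\end{enumerate}

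\runin{The order of the weights.}
This step follows the reasoning of \citet{Mena2026}. Take a size-biased
permutation of $(P_m)$ and feed its stick-breaking fractions to the recursion
as the successive values of $V$. By (F2), the output has law $\Pi$. Whenever a
pair is opened, let a fair coin decide which of its species is listed first.

Now condition on $(P_m)$ and on the species listed so far. These involve the
permutation only through the pairs already opened, so its next entry is a
size-biased choice among the others. A specified species of an unopened pair
$m$ therefore comes next with probability
$(U/r)(P_m/U)/2=(P_m/2)/r$, and a waiting species of weight $b$ comes next
with probability $b/r$. Thus $\wb$ is a size-biased permutation of the species
weights. It lists every species almost surely, because an infinite i.i.d.\
sample contains them all. The order is independent of the i.i.d.\ locations,
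so the resulting SSP is proper and has the law of $G_\alpha^{(2)}$. Finally,
the law of a size-biased permutation depends only on the multiset of weights,
so a second such permutation preserves $\Pi$. This proves~(i).

\runin{Support and the largest atom.}
Measures $Q=\sum_{m\leq M}c_m\delta_{y_m}$, with $c_m>0$, $\sum_mc_m=1$ and
$y_m\in\operatorname{supp}(G_0)$, are weakly dense among the probability
measures on $\operatorname{supp}(G_0)$. Fix such a $Q$ and $\varepsilon>0$.
The vector $(P_1,\ldots,P_M)$ has a positive density on
$\{x:x_m>0,\ \sum_mx_m<1\}$, whose closure contains $(c_m)$. Hence, with
positive probability, $\sum_{m\leq M}|P_m-c_m|<\varepsilon$ and both locations
of each pair $m\leq M$ lie within $\varepsilon$ of $y_m$. On this event
$\sum_{m>M}P_m<\varepsilon$, and
$|\int f\dd G_\alpha^{(2)}-\int f\dd Q|\leq3\varepsilon$ for every
$1$-Lipschitz $f$ with $|f|\leq1$. The bounded Lipschitz distance metrizes
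weak convergence, so the support is full.

Almost surely, $G_\alpha^{(2)}$ has no unique largest atom. Consider a CRM as
in (ii), with finite positive total mass. For some $\varepsilon>0$, its number
of jumps exceeding $\varepsilon$ is Poisson with finite positive mean, and so
equals one with positive probability. Since the jumps have distinct locations,
the normalized CRM then has a unique largest atom. This proves~(ii).

\runin{The mean weights.}
Given $(P_m)$, draw species $z_1,z_2,\ldots$ independently according to their
weights. List the species in order of first appearance in $z_2,z_3,\ldots$. By
the proof of (i), the listed weights have law $\Pi$. As $z_1$ is conditionally
independent of the list, its position $D'$ satisfies $\Pp(D'=j)=\E(w_j)$.
Moreover, $D'-1$ counts the other species seen before $z_1$ recurs. We show
that $D'$ has the law of $D$.

Start a Yule family at time zero, and start further independent families at
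the points of a Poisson process of rate $\alpha$. When $n$ individuals are
present, the next one joins a given family of size $i$ with probability
$i/(\alpha+n)$, and otherwise founds a new family. By (F1), families partition
the successive individuals with the same law as pairs partition the sample.
Color every individual red or blue by an independent fair coin, so that a
species corresponds to one color within one family. By symmetry, we may take
the first individual to be red.

Let $\tau$ be the time of the first red birth in the initial family. At that
time, let $B$ indicate that this family has a blue member, and let $N_1$ and
$N_2$ count the other families with exactly one and two colors. In this
construction,
\[
 D'=1+B+N_1+2N_2 .
\]
By (F3), the probability that all members of a family of age $t$, apart from
the founder, have a prescribed color is
\[
 h(t)=\sum_{i\geq1}e^{-t}(1-e^{-t})^{i-1}2^{1-i}=\frac{2}{1+e^t}.
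\]
This is both $\Pp(\tau>t)$ and the probability that a family of age $t$ has
only one color. Since $h$ decreases continuously from one to zero,
$X=h(\tau)$ is uniform. Write $x=h(t)$, so that $e^{-t}=x/(2-x)$.

We have $B=0$ exactly when the first birth in the initial family is red, and
$\tau$ is then the time of that birth. Hence
\[
 \Pp(B=0,\ X<x)=\frac{e^{-t}}2=\frac{x}{2(2-x)}=\int_0^x\frac{\dd y}{(2-y)^2},
\]
which gives $\Pp(B=0\mid X=x)=(2-x)^{-2}$. The other families evolve
independently of $(\tau,B)$. Given $\tau=t$ and $B$, their ages form a Poisson
process of rate $\alpha$ on $(0,t)$, and a family of age $u$ has one color
with probability $h(u)$, independently of the rest. By Poisson thinning, $N_1$
and $N_2$ are conditionally independent Poisson variables with means
\[
 \alpha\int_0^th(u)\dd u=2\alpha\log\frac{2}{1+e^{-t}}=2\alpha\log(2-x)
\]
and $\alpha t-2\alpha\log(2-x)=-\alpha\log\{x(2-x)\}$. These means do not
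involve $B$. Thus $(X,B,N_1,N_2)$ has the law in \eqref{eq:experiment}, and
$\E(w_j)=\Pp(D=j)$.

For $\xi_j=q^{j-1}$, \eqref{eq:def} gives
$p_k=(1-q)\sum_{j\leq k}w_jq^{k-j}>0$. Its expectation is
$\Pp(D+S_0=k)=\pi_k$, and Bayes' formula gives $\Pi_k$. This proves~(iii).

\runin{Moments.}
The first birth in the initial family is blue with probability $1/2$, so
$\E(B)=1/2$. Also $\E(N_1+2N_2\mid X)=-2\alpha\log X$, whose mean is
$2\alpha$. Together with $\E(S_0)=q/(1-q)$, these give the stated means.
Finally, $D\leq2+2N$, where $N=N_1+N_2$ is $\Pois(\alpha\tau)$ given $\tau$.
Its $i$th factorial moment is $\alpha^i\E(\tau^i)$, which is finite because
$\Pp(\tau>t)\leq2e^{-t}$. As $S_0$ is geometric, $K$ has finite moments of all
positive orders. This proves (iv) and completes the proof of
Theorem~\ref{thm:paired}.\hfill$\square$

\end{document}
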